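\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\def\vint{-\kern-11pt\int}

\title{Reshetnyak's theorem for quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all non-constant quasiregular $\omega$-curves are discrete if and only if the form $\omega$ is simple at each point.

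For curves of small distortion we find the exact range of dimensions in which no assumption on the form is needed. There exists $K_0(n)>1$ for which each non-constant $K_0(n)$-quasiregular curve from an $n$-manifold into an $m$-manifold, $m<2n$, is discrete and has positive Jacobian almost everywhere. For $m\ge 2n$ and each $K>1$, there exists a non-constant smooth $K$-quasiregular curve vanishing on a half-space.

For $n\le 3$, we also determine all calibrations for which curves of small distortion are discrete: the special Lagrangian calibration is the only obstruction.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Reshetnyak, a non-constant quasiregular mapping between $n$-manifolds is discrete and open. Its Jacobian is also positive almost everywhere; see e.g.~Rickman \cite{Rickman}. Openness is lost once the target has larger dimension than the domain, but the other two properties remain meaningful. In this article, we study when they hold for the quasiregular curves of Pankka \cite{Pankka}.

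Throughout, $2\le n\le m$, $M$ is a connected oriented Riemannian $n$-manifold, and $N$ is a Riemannian $m$-manifold. An \emph{$n$-volume form} on $N$ is a smooth closed nowhere vanishing $n$-form $\omega$. Given $K\ge 1$, a continuous map $f\in W^{1,n}_\loc(M,N)$ is a \emph{$K$-quasiregular $\omega$-curve} if
\[
(\norm{\omega}\circ f)\norm{Df}^n\le K(\star f^*\omega)
\]
almost everywhere, where $\norm{\omega}$ is the comass and $\norm{Df}$ the operator norm. Curves with $K=1$ are called \emph{conformal}. We identify covectors in $\Lambda^n\R^m$ with constant coefficient forms and reserve the word \emph{calibration} for covectors of comass one. We write $k=n-1$ and $x=(t,y)\in\R\times\R^k=\R^n$.

\subsection{Curves of arbitrary distortion}

Pankka \cite[Corollaries 1.12 and 1.13]{Pankka} proved that non-constant quasiregular $\omega$-curves are discrete and satisfy $\star f^*\omega>0$ almost everywhere if $\omega$ is \emph{simple}, that is, a product of $1$-forms. Counterexamples are known for particular forms. Iwaniec, Verchota, and Vogel \cite{IVV} gave one for the symplectic form of $\C^2$, and Heikkil\"a, Pankka, and Prywes \cite{HPP} for the sum of the volume forms of the factors of $(\R^n)^l$ with $l$ large. Our first result turns Pankka's theorem into a characterization.

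\begin{theorem}\label{thm:simple}
For an $n$-volume form $\omega$ on $N$, the following are equivalent:
\begin{enumerate}
\item $\omega_p$ is simple for each $p\in N$;
\item each non-constant quasiregular $\omega$-curve is discrete;
\item each non-constant quasiregular $\omega$-curve $f$ satisfies $\star f^*\omega>0$ almost everywhere;
\item no non-constant quasiregular $\omega$-curve is constant in a non-empty open set.
\end{enumerate}
If $\omega_p$ is not simple, there is a Lipschitz quasiregular $\omega$-curve $f\colon B^n\to N$ for which $f^{-1}(p)=B^n\cap\{t\le 0\}$.
\end{theorem}

\subsection{Curves of small distortion}

Beyond simple forms, a positive result must therefore restrict $K$. For $K=1$ and $n\ge 3$, discreteness was recently proved by Ikonen \cite{Ikonen} in Euclidean spaces and by Iliashenko \cite{Iliashenko} on manifolds. For $K$ close to $1$, Rosay \cite{Rosay} constructed smooth maps into $\C^2$ with a non-isolated zero, which are $K$-quasiregular curves by \cite[Section 3]{HPP}. The earlier positive results for $n\ge 3$ and $K$ close to $1$ go through Liouville rigidity and local injectivity. They are due to Heikkil\"a, Pankka, and Prywes \cite{HPP} for sums of volume forms, and were developed by Ikonen and Pankka \cite{IP} for calibrations whose conformal curves are M\"obius transformations, such as those of codimension two.

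The next theorem makes no assumption on the form and is sharp in the dimensions.

\begin{theorem}\label{thm:codim}
There exists $K_0=K_0(n)>1$ with the following property. If $m<2n$ and $\omega$ is any $n$-volume form on $N$, then each non-constant $K_0$-quasiregular $\omega$-curve $f\colon M\to N$ is discrete and satisfies $\star f^*\omega>0$ almost everywhere. If $m\ge 2n$, both conclusions fail for every $K_0>1$, already for $C^\infty$-smooth curves $\R^n\to\R^m$.
\end{theorem}

The theorem covers, for instance, the coassociative calibration in $\Lambda^4\R^7$, for which even conformal curves need not be locally injective \cite[Theorem 1.4]{Ikonen}.

The counterexamples come from the special Lagrangian calibration $\omega_\SL=\Re(dz_1\wedge\cdots\wedge dz_n)$ on $\C^n$. We identify linear maps $\R^n\to\C^n$ with complex $n\times n$ matrices and write $\omega(A)=\star A^*\omega$ for a linear map $A$. A calibration $\omega\in\Lambda^n\R^m$ \emph{contains the special Lagrangian} if there is a real linear isometry $L\colon\C^n\to\R^m$ for which $\omega(LU)=1$ for all $U\in\SU(n)$. Besides $\omega_\SL$, examples include the associative and Cayley calibrations \cite{HL}.

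\begin{theorem}\label{thm:SL}
Suppose that a calibration $\omega\in\Lambda^n\R^m$ contains the special Lagrangian. Then, for each $K>1$, there is a $C^\infty$-smooth $K$-quasiregular $\omega$-curve $f\colon\R^n\to\R^m$ for which $f^{-1}(0)=\{t\le 0\}$.
\end{theorem}

\begin{remark}
Corollary 1.15 in \cite{Pankka} asserts that non-constant $C^1$-smooth quasiregular curves are discrete. A gap in its proof is recorded in \cite{Iliashenko}, and Rosay's map contradicts it for $n=2$. By Theorem \ref{thm:SL}, it fails in every dimension $n$.
\end{remark}

\subsection{The threshold of a calibration}

Both theorems above are statements about the following quantity.

\begin{definition*}
The \emph{threshold} $K(\omega)\in[1,\infty]$ of a non-zero covector $\omega\in\Lambda^n\R^m$ is the supremum of $1$ and all $K\ge1$ for which each non-constant $K$-quasiregular $\omega$-curve $f$ on a domain of $\R^n$ is discrete and satisfies $\star f^*\omega>0$ almost everywhere.
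\end{definition*}

For a calibration $\omega$, an \emph{$\omega$-exponential} is a conformal $\omega$-curve $E\colon \R^n\to\R^m$ of the form $E(t,y)=e^t\phi(y)$ with $\norm{DE}=e^t$. In this case $\phi\colon\R^k\to\bS^{m-1}$ is an isometric immersion spanning a calibrated cone. In particular, $\phi$ is minimal, that is, $\Delta\phi=-k\phi$. The analytic part of Theorem \ref{thm:codim} is the following criterion, valid in all codimensions.

\begin{theorem}\label{thm:criterion}
If $n\ge3$ and a calibration $\omega\in\Lambda^n\R^m$ has no $\omega$-exponentials, then $K(\omega)>1$.
\end{theorem}

In dimensions two and three we obtain a complete classification.

\begin{theorem}\label{thm:low}
For $n\in\{2,3\}$, a calibration $\omega\in\Lambda^n\R^m$ has $K(\omega)=1$ if and only if it contains the special Lagrangian. Moreover, if $\omega=\sum_j\lambda_j\,dx_j\wedge dy_j$ in orthonormal coordinates, where $1=\lambda_1\ge\lambda_2\ge\cdots\ge0$, then $K(\omega)=1/\lambda_2$.
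\end{theorem}

\begin{remark}
We do not know whether the first claim of Theorem \ref{thm:low} holds when $n\ge4$ and $m\ge2n$. The undecided calibrations are those, if any, which have an exponential but do not contain the special Lagrangian. The constant $K_0(n)$ comes from compactness and is not explicit.
\end{remark}

After the preliminaries in Section \ref{sec:prelim}, we prove Theorems \ref{thm:simple}, \ref{thm:SL}, \ref{thm:criterion}, and \ref{thm:low} in Sections \ref{sec:simple}--\ref{sec:low}, in this order. Theorem \ref{thm:codim} is proved in Section \ref{sec:codim}.

\section{Localization and compactness}\label{sec:prelim}

We use repeatedly the \emph{first cousin principle}: if $e_1,\ldots,e_n$ are orthonormal and $\omega(e_1,\ldots,e_n)=\norm{\omega}$, then $\omega$ vanishes when one $e_i$ is replaced by a vector orthogonal to all of them. This is the first order condition at a maximum.

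Since $|\omega(A)|\le\norm{\omega}\norm{A}^n$, we have, for $\varepsilon<1/K$, the implication
\begin{equation}\label{eq:perturb}
\norm{A}^n\le K\omega(A),\quad \norm{\omega'-\omega}\le\varepsilon\quad\Longrightarrow\quad \norm{A}^n\le (1/K-\varepsilon)^{-1}\omega'(A).
\end{equation}
The following lemma is a variant of \cite[Lemma 5.2]{Pankka}.

\begin{lemma}\label{lemma:local}
The function $\omega\mapsto1/K(\omega)$ is $1$-Lipschitz on the set of calibrations in $\Lambda^n\R^m$. For an $n$-volume form $\omega$ on $N$, the following hold.
\begin{enumerate}
\item If $K<K(\omega_p)$ for all $p\in N$, then each non-constant $K$-quasiregular $\omega$-curve $f\colon M\to N$ is discrete and satisfies $\star f^*\omega>0$ almost everywhere.
\item If $g\colon\R^n\to T_pN$ is a quasiregular $\omega_p$-curve, then $\exp_p(\delta g)|_{B^n}$ is a quasiregular $\omega$-curve for all small $\delta>0$.
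\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\star f^*\omega>0$ almost everywhere if and only if $Df\ne0$ almost everywhere. The first claim and (2) follow from \eqref{eq:perturb}. For (1), let $x\in M$ and $K<K'<K(\omega_{f(x)})$. By \eqref{eq:perturb}, in normal coordinates at $x$ and $f(x)$, the map $f$ is a $K'$-quasiregular $\omega_{f(x)}$-curve in a small ball about $x$. In this ball $f$ is either constant or satisfies both conclusions. The two alternatives define disjoint open sets covering $M$, and $M$ is connected.
\end{proof}

Let now $\omega$ be a calibration, $K\le2$, and $f\colon\Omega\to\R^m$ a $K$-quasiregular $\omega$-curve on a domain $\Omega\subset\R^n$. We denote
\[
S_f(x,r)=\max_{\bar B(x,r)}|f-f(x)|.
\]
The Caccioppoli inequality \cite[Proposition 3.1]{Pankka}, the Sobolev--Poincar\'e inequality, and Gehring's lemma give $p>n$ and $C$, depending only on $n$ and $m$, for which
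\begin{align}
\Big(\vint_{B(x,r)}\norm{Df}^n\Big)^{1/n}&\le \frac Cr S_f(x,2r),\label{eq:cacc}\\
\frac1{Cr}S_f(x,r)\le\Big(\vint_{B(x,r)}\norm{Df}^p\Big)^{1/p}&\le C\Big(\vint_{B(x,4r)}\norm{Df}^{n/2}\Big)^{2/n}\label{eq:RH}
\end{align}
whenever $\bar B(x,4r)\subset\Omega$; see Onninen and Pankka \cite{OP}. The first inequality in \eqref{eq:RH} is Morrey's. Thus locally bounded families of such curves are equicontinuous. By the limit theorem \cite[Theorem 1.9]{Pankka}, locally uniform limits of $K$-quasiregular $\omega$-curves are $K$-quasiregular $\omega$-curves.

Conformal curves minimize the $n$-energy, so Uhlenbeck's interior $C^{1,\gamma}$-estimates \cite{Uhlenbeck} apply to them. Together with \eqref{eq:cacc}, they give
\begin{equation}\label{eq:grad}
\norm{Df(x)}\le Cr^{-1}\sup_{B(x,r)}|f|
\end{equation}
for conformal curves, and the second claim of the following summary.

\begin{lemma}\label{lemma:compact}
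Let $(f_j)$ be a locally uniformly bounded sequence of $K_j$-quasiregular $\omega$-curves on domains exhausting $\R^n$, where $K_j\to K<2$. Then a subsequence converges locally uniformly to a $K$-quasiregular $\omega$-curve $\R^n\to\R^m$. If all $f_j$ are conformal, the convergence is in $C^1_\loc$.
\end{lemma}

Finally, we recall \cite[Theorem 1.1]{IP}: \emph{for $n\ge3$, a conformal $\omega$-curve $f$ is $C^1$-smooth, $\norm{Df}^{(n-2)/2}$ is subharmonic, and in the set $\{Df\ne0\}$ the map $f$ is a real analytic conformal immersion with calibrated, hence minimal, image.}

\section{Quasiregular curves and non-simple forms}\label{sec:simple}

In this section we prove Theorem \ref{thm:simple}. We first reduce all non-simple forms to the single form
\[
\omega_*=(dx_0\wedge dx_1+du\wedge dv)\wedge dx_2\wedge\cdots\wedge dx_k
\]
on $\R^{n+2}=\R^n\times\R^2$, with coordinates $(x_0,\ldots,x_k,u,v)$. The reduction is a version of the Pl\"ucker relations; cf.~Eastwood and Michor \cite{EM}.

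\begin{lemma}\label{lemma:degenerate}
If $\omega\in\Lambda^n\R^m$ is not simple, there are injective linear maps $L_\delta\colon\R^{n+2}\to\R^m$ for which $\delta^{-2}L_\delta^*\omega\to\omega_*$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $P$ be an $n$-plane realizing the comass. Since $\omega$ is not simple, it is non-zero on some $n$-tuple consisting of $j\ge1$ vectors of $P^\perp$ and $n-j$ vectors of $P$. Take the least such $j$. By the first cousin principle, $j\ge2$. Fix a basis $e_1,\ldots,e_n$ of $P$ and $w_1,\ldots,w_j\in P^\perp$ for which
\[
\omega(e_1,\ldots,e_n)=\omega(w_1,\ldots,w_j,e_{j+1},\ldots,e_n)=1.
\]
Set $v_i=e_i+w_i$ for $3\le i\le j$ and $v_i=e_i$ for $i>j$. By the minimality of $j$, the $2$-form $\beta=\omega(\cdot,\cdot,v_3,\ldots,v_n)$ satisfies $\beta(e_1,e_2)=\beta(w_1,w_2)=1$ and $\beta(e_a,w_b)=0$ for $a,b\in\{1,2\}$. The map
\[
L_\delta(x,u,v)=\delta(x_0e_1+x_1e_2+uw_1+vw_2)+x_2v_3+\cdots+x_kv_n
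\]
is injective, and $L_\delta^*\omega=\delta^2\omega_*+O(\delta^3)$.
\end{proof}

As in \cite{IVV} and \cite[Section 2]{HPP}, the counterexample is built from dyadic strips, across each of which the frequency doubles. The new point is that two additional dimensions suffice if the frequency is doubled in one variable at a time.

We call a bounded Lipschitz map $\Phi\colon[0,1]\times\R^k\to\R^{n+2}$ an \emph{admissible homotopy} if $\omega_*(\Phi,\partial_{y_1}\Phi,\ldots,\partial_{y_k}\Phi)\ge1$ almost everywhere. Admissible homotopies may be reversed and concatenated.

\begin{lemma}\label{lemma:homotopy}
There is an admissible homotopy $\Phi$ satisfying $\Phi(0,y)=\Phi(1,2y)$ for all $y\in\R^k$.
\end{lemma}

\begin{proof}
Let $(p,q)\colon\R\to\R^2$ be the periodic parametrization of the square $|p|+|q|=1$ with $p'=-\sgn q$ and $q'=\sgn p$. Define a bounded Lipschitz map $\zeta\colon\R^k\to\R^n$ by
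\[
\zeta(y)=\Big(\min_i|p(y_i)|\prod_i\sgn p(y_i),\ q(y_1),\ldots,q(y_k)\Big).
\]
Near almost every point, the minimum is attained at a single index $j$ and the first coordinate is $\sigma p(y_j)$, where $\sigma=\prod_{i\ne j}\sgn p(y_i)=\prod_{i\neq j}q'(y_i)$. Hence
\[
\det(\zeta,\partial_1\zeta,\ldots,\partial_k\zeta)=\sigma^2(pq'-p'q)(y_j)=1.
\]
For $a\in\{1,2\}^k$, let $\zeta_a(y)=\zeta(a_1y_1,\ldots,a_ky_k)$. The corresponding determinant is $\prod_i a_i\ge1$.

It suffices to join $(\zeta_a,0)$ to $(\zeta_b,0)$ admissibly when $a$ and $b$ differ only in the $j$th entry. Then $\zeta_a$ and $\zeta_b$ differ only in the coordinates $x_0$ and $x_j$. Thus, for some $R\in\mathrm{SO}(n)$, we have $R\zeta_a=(h_a,g)$ and $R\zeta_b=(h_b,g)$, where $h_a$ and $h_b$ take values in $\R^2$. A smooth path in $\mathrm{SO}(n)$ joins $(\zeta_a,0)$ admissibly to $(h_a,g,0)$, and $(\zeta_b,0)$ to $(h_b,g,0)$. On the homotopy
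\[
(\cos\theta\,h_a,\ g,\ \sin\theta\,h_b),\qquad 0\le\theta\le\pi/2,
\]
the admissibility expression equals $\cos^2\theta\prod_ia_i+\sin^2\theta\prod_ib_i\ge1$. This joins $(h_a,g,0)$ to $(0,g,h_b)$. The same formula with $a=b$ joins $(h_b,g,0)$ to $(0,g,h_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
A simple calibration is $\pi^*\mathrm{vol}_{\R^n}$ for an orthogonal projection $\pi$, and the distortion inequality for $f$ reads $\norm{Df}^n\le KJ_{\pi\circ f}$. Thus $\pi\circ f$ is a quasiregular mapping, non-constant if $f$ is, and the threshold is infinite. By Lemma \ref{lemma:local}, condition (1) implies (2) and (3); this is Pankka's argument. Each of (2) and (3) implies (4). It remains to prove the last claim.

Let $\Phi$ be as in Lemma \ref{lemma:homotopy}, and set $f(t,y)=e^{\lambda(t-1)}\Phi(t-1,y)$ for $1\le t\le2$. Then
\[
\star f^*\omega_*=e^{n\lambda(t-1)}\big(\lambda\,\omega_*(\Phi,\partial_y\Phi)+\omega_*(\partial_t\Phi,\partial_y\Phi)\big)\ge1
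\]
almost everywhere, once $\lambda\ge\log2$ is large enough. Since $f$ is Lipschitz in the strip, $\norm{Df}^n\le K(\star f^*\omega_*)$ there for some $K$. Since $f(2,2y)=e^\lambda f(1,y)$, the rule $f(2x)=e^\lambda f(x)$ extends $f$ continuously to $\{t>0\}$, and it preserves the distortion inequality. For $0<t\le2$, we have $|f|\le Ct$ and $\norm{Df}\le C$. Extended by zero, $f$ is therefore a locally Lipschitz quasiregular $\omega_*$-curve on $\R^n$. Admissibility bounds $|\Phi|$ from below, so $f^{-1}(0)=\{t\le0\}$.

If $\omega_p$ is not simple, then, by Lemma \ref{lemma:degenerate} and \eqref{eq:perturb}, the map $L_\delta\circ f$ is a quasiregular $\omega_p$-curve for small $\delta$. It has the same zeros as $f$, and Lemma \ref{lemma:local}(2) completes the proof.
\end{proof}

\section{Special Lagrangian curves of small distortion}\label{sec:SL}

Let $\xi_1,\ldots,\xi_n\in\R^k$ satisfy $\ip{\xi_i}{\xi_j}=n\delta_{ij}-1$. Then $\sum_j\xi_j=0$ and
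\[
T(y)=\operatorname{diag}(e^{i\ip{\xi_1}{y}},\ldots,e^{i\ip{\xi_n}{y}})\in\SU(n).
\]
Let $v=e^{i\theta}n^{-1/2}(1,\ldots,1)$ and $E_0(t,y)=e^tT(y)v$. The matrix $U_0=DE_0(0)$ has rows $e^{i\theta}n^{-1/2}(1,i\xi_j)$ and is unitary. We fix $\theta$ so that $U_0\in\SU(n)$. Since $DE_0=e^tT(y)U_0$, the map $E_0$ is an $\omega_\SL$-exponential. It parametrizes the torus cone of Harvey and Lawson \cite{HL} and appears in \cite{IP}.

Like Rosay \cite{Rosay}, we raise the frequency in steps which are small compared to the frequency itself. Here each step is made by contracting the torus $T(\R^k)$ in $\SU(n)$.

\begin{proof}[Proof of Theorem \ref{thm:SL}]
We have $T(y)=\prod_{j=1}^k\gamma_j(\ip{\xi_j}{y})$, where the loop $\gamma_j(\tau)$ is diagonal with $e^{i\tau}$ in position $j$, $e^{-i\tau}$ in position $n$, and ones elsewhere. Since $\SU(n)$ is simply connected, each $\gamma_j$ has a smooth null-homotopy. Their product gives a smooth map $W\colon[0,1]\times\R^k\to\SU(n)$, with bounded derivatives of each order, for which $W(s,y)=T(y)$ near $s=0$ and $W(s,y)=I$ near $s=1$. Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ near $1$.

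For $j\ge j_0$, set
\[
\nu_j=j^3,\qquad b_j=\nu_{j+1}-\nu_j,\qquad t_j=\sum_{i\ge j}1/b_i.
\]
Then $b_j/\nu_j\le7/j$ and $t_j$ decreases to $0$. For $t_{j+1}\le t\le t_j$, let $s=b_j(t-t_{j+1})$ and define
\[
f(t,y)=e^{u(t)}\,W(s,b_jy)\,T(\nu_jy)v,\qquad u'(t)=\nu_j+b_j\chi(s),
\]
where $u$ is continuous and $u(t_{j_0})=0$. For $t\ge t_{j_0}$, let $f(t,y)=E_0(\nu_{j_0}(t-t_{j_0}),\nu_{j_0}y)$. Since $T(b_jy)T(\nu_jy)=T(\nu_{j+1}y)$, the map $f$ is smooth in $\{t>0\}$, and it has no zeros there.

In the $j$th strip,
\[
Df=\nu_je^{u}\big(W(s,b_jy)T(\nu_jy)U_0+O(1/j)\big),
\]
and the main term in parentheses belongs to $\SU(n)$. Let $L$ be the isometry given by the hypothesis. Then $\norm{Df}^n\le(1+O(1/j))\,\omega(L\,Df)$. For $j_0$ large, $L\circ f$ is thus $K$-quasiregular in $\{t>0\}$.

Finally, $u\le-\sum_{i=j_0}^{j-1}i/7$ in the $j$th strip, and there the derivatives of $f$ of order $l$ are $O(j^{3l}e^u)$. They tend to zero uniformly as $t\to0$, so the extension of $f$ by zero is $C^\infty$-smooth.
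\end{proof}

\section{Calibrations without exponentials}\label{sec:criterion}

In this section $n\ge3$, $\omega$ is a calibration, and we prove Theorem \ref{thm:criterion}. We first show that curves of small distortion are uniformly doubling, and then rule out accumulating zeros.

Both steps rest on a maximum principle for conformal curves. The Ricci inequality behind it is also used by Iliashenko \cite{Iliashenko}, and the description of homogeneous conformal curves is in Ikonen \cite{Ikonen}. Let $\Sigma$ be the countable set of $\alpha>0$ for which $(n-1)\alpha^2$ is an eigenvalue of $-\Delta$ on $\bS^{n-1}$.

\begin{lemma}\label{lemma:max}
Let $G\colon\R^n\to\R^m$ be a conformal $\omega$-curve.
\begin{enumerate}
\item If $e^{-t}\norm{DG}$ attains a positive maximum $c$, then $G/c$ is an $\omega$-exponential up to an additive constant.
\item Let $\alpha\in\R$ and let $U\subset\R^n\setminus\{0\}$ be a domain. If the restriction of $|x|^{1-\alpha}\norm{DG}$ to $U$ attains a positive maximum, it is constant. If in addition $U=\R^n\setminus\{0\}$, then $\alpha\in\Sigma$ and $G(x)\ne G(0)$ for $x\ne0$.
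\end{enumerate}
\end{lemma}

\begin{proof}
In the set $\{DG\neq0\}$, let $w=\log\norm{DG}$, so that the induced metric is $e^{2w}|dx|^2$. We have
\begin{equation}\label{eq:second}
\partial_i\partial_jG=w_i\partial_jG+w_j\partial_iG-\delta_{ij}\partial_{\nabla w}G+A(e_i,e_j),
\end{equation}
where the second fundamental form $A$ is trace-free. For a Euclidean unit vector $e$, we compute $-\mathrm{Ric}(e,e)$ both from the conformal change formula and from the Gauss equation:
\[
\Delta w+(n-2)D^2w(e,e)+(n-2)\big(|\nabla w|^2-(\partial_ew)^2\big)=e^{-2w}\sum_i|A(e,e_i)|^2.
\]
In case (1) take $h=t$ and $e=e_1$, and in case (2) take $h=(\alpha-1)\log|x|$ and $e=x/|x|$. In both cases $\nabla h$ is parallel to $e$ and $\Delta h+(n-2)D^2h(e,e)=0$. So the same equation holds with $w-h$ in place of $w$ on the left. Treating the gradient term as a locally bounded drift, we may apply Hopf's strong maximum principle. Thus the set where the positive maximum is attained is open and closed, $w-h$ is constant, and $A(e,\cdot)=0$.

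In case (1), equation \eqref{eq:second} now gives $\partial_t\partial_jG=\partial_jG$ for all $j$. Hence $\partial_tG-G$ is constant and the claim follows.

In case (2) with $U=\R^n\setminus\{0\}$, we have $\norm{DG}=c|x|^{\alpha-1}$, and $\alpha\ge1$ since $G$ is $C^1$-smooth. By \eqref{eq:second}, $\sum_ix_i\partial_i\partial_jG=(\alpha-1)\partial_jG$. Hence $DG(x)x=\alpha(G(x)-G(0))$, and $G(x)-G(0)=|x|^\alpha\psi(x/|x|)$ with $|\psi|=c/\alpha$. The trace of \eqref{eq:second} is $\Delta G=(2-n)\partial_{\nabla w}G$. On the sphere this reads $-\Delta\psi=(n-1)\alpha^2\psi$.
\end{proof}

\begin{lemma}\label{lemma:growth}
Let $G\colon\R^n\to\R^m$ be a non-constant conformal $\omega$-curve. If $|G|\le e^t$, then there exists an $\omega$-exponential. If $|G|\le|x|^\alpha$ for some $\alpha>0$, then $\alpha\in\Sigma$.
\end{lemma}

\begin{proof}
In the first case, $c=\sup e^{-t}\norm{DG}$ is finite by \eqref{eq:grad}, and positive. Let $x_i=(t_i,y_i)$ be a maximizing sequence. The curves $e^{-t_i}G(x_i+\cdot)$ are bounded by $e^t$, so a subsequence converges in $C^1_\loc$. For the limit, the supremum $c$ is attained at the origin, and Lemma \ref{lemma:max}(1) applies.

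In the second case, take a maximizing sequence $x_i$ for $|x|^{1-\alpha}\norm{DG}$, which is bounded by \eqref{eq:grad}. A limit of the curves $x\mapsto|x_i|^{-\alpha}G(|x_i|x)$ attains the supremum on the unit sphere, and Lemma \ref{lemma:max}(2) applies.
\end{proof}

The proof of the next proposition rescales at points of maximum modulus, in the manner of Wiman--Valiron theory.

\begin{proposition}\label{prop:doubling}
If there are no $\omega$-exponentials, then there exist $K_1\in(1,2)$ and $C_1$ for which each $K_1$-quasiregular $\omega$-curve $f\colon\Omega\to\R^m$ satisfies
\[
S_f(x,2r)\le C_1S_f(x,r)\qquad\text{whenever }\bar B(x,4r)\subset\Omega.
\]
\end{proposition}

\begin{proof}
Otherwise there are $(1+1/j)$-quasiregular $\omega$-curves $f_j$, defined in a neighborhood of $\bar B^n$, for which $f_j(0)=0$ and $S_j(1/2)>8^jS_j(1/4)$. Here $S_j=S_{f_j}(0,\cdot)$. Let $\psi(s)=\log(s/(1-s))$. The function $S_je^{-j\psi}$ tends to $0$ as $s\to1$, equals $S_j(1/2)>0$ at $s=1/2$, and is at most $7^jS_j(1/4)$ on $[1/8,1/4]$. Thus its maximum over $[1/8,1)$ is attained at some $s_j>1/4$.

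Since $\psi$ is strictly increasing, $S_j(s)<S_j(s_j)$ for $s<s_j$. So $|f_j(x_j)|=S_j(s_j)$ at a point with $|x_j|=s_j$, and after a rotation $x_j=s_je_1$. Set
\[
\rho_j=\frac1{j\psi'(s_j)}=\frac{s_j(1-s_j)}j,\qquad g_j(x)=\frac{f_j(x_j+\rho_jx)}{S_j(s_j)}.
\]
Uniformly for $x=(t,y)$ in a compact set, $|x_j+\rho_jx|=s_j+\rho_j(t+o(1))$. This number lies in $(1/8,1)$ for large $j$, and between it and $s_j$ we have $\psi'=(1+o(1))\psi'(s_j)$. By the choice of $s_j$,
\[
|g_j(x)|\le\exp\big(j\psi(|x_j+\rho_jx|)-j\psi(s_j)\big)=e^{t+o(1)}.
\]
By Lemma \ref{lemma:compact}, a subsequence converges to a conformal curve $g\colon\R^n\to\R^m$ with $|g|\le e^t$ and $|g(0)|=1$. This curve is not constant, so Lemma \ref{lemma:growth} gives an $\omega$-exponential, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $f\colon\Omega\to\R^m$ be a non-constant $K_1$-quasiregular $\omega$-curve. If $f$ is constant near $x$, then, by Proposition \ref{prop:doubling}, it is constant in $B(x,\operatorname{dist}(x,\partial\Omega)/2)$. The set where $f$ is locally constant is therefore open and closed, hence empty. So $S_f(x,r)>0$ always. At a density point $x$ of $\{Df=0\}$, inequality \eqref{eq:RH}, H\"older's inequality, and \eqref{eq:cacc} give $S_f(x,r)=o(S_f(x,8r))$ as $r\to0$. This contradicts Proposition \ref{prop:doubling}. Thus $\star f^*\omega>0$ almost everywhere.

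Suppose that discreteness fails for all $K>1$. Then there are non-constant $K_j$-quasiregular $\omega$-curves $f_j$, where $K_1\ge K_j\to1$, for which $0$ is a non-isolated point of $f_j^{-1}(0)$. Let
\[
S_j(r)=S_{f_j}(0,r),\qquad f_{j,r}(x)=f_j(rx)/S_j(r).
\]
By Proposition \ref{prop:doubling}, for each $R$ there is $C(R)$, independent of $j$, for which $|f_{j,r}|\le C(R)$ in $B(0,R)$ as soon as $r\le r(j,R)$.

For fixed $j$, let $r\to0$ along the moduli of zeros of $f_j$. Along a subsequence, $f_{j,r}$ converges to a $K_j$-quasiregular curve $g_j$ on $\R^n$. After passing to a subsequence, $g_j$ converges to a conformal curve $g$. This curve satisfies $g(0)=0$ and $S_g(0,1)=1$, and it has a zero on the unit sphere. We may now choose radii $r_j\le\min_{R=1,\ldots,j}r(j,R)$ and $r_j'<r_j/j$ for which both $f_{j,r_j}$ and $f_{j,r_j'}$ converge to $g$ locally uniformly.

By the first paragraph, $g$ is not constant in any ball. By subharmonicity, the function
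\[
H(s)=\log\max_{|x|=e^s}|x|\,\norm{Dg(x)}
\]
is thus finite, and $H(s)-s$ is non-decreasing. By Lemma \ref{lemma:max}(2) on annuli, $H(s)-\alpha s$ attains its maximum over each compact interval at an endpoint, for every $\alpha$. Hence $H$ is convex. If $H$ were affine with slope $\alpha$, then $|x|^{1-\alpha}\norm{Dg}$ would attain its maximum in $\R^n\setminus\{0\}$, and $g$ would have no zero on the unit sphere. So the limiting slopes of $H$ at $-\infty$ and $+\infty$ differ. Fix $\alpha\notin\Sigma$ strictly between them; note that $\alpha>1$. Then $H(s)-\alpha s\to\infty$ as $s\to\pm\infty$, and \eqref{eq:grad} gives
\begin{equation}\label{eq:V}
\tau^{-\alpha}S_g(0,\tau)\to\infty\qquad\text{as }\tau\to0\text{ and as }\tau\to\infty.
\end{equation}

Let $\rho_j$ maximize $r^{-\alpha}S_j(r)$ over $[r_j',r_j]$. The ratios $S_j(\tau r_j)/S_j(r_j)$ and $S_j(\tau r_j')/S_j(r_j')$ converge to $S_g(0,\tau)$ locally uniformly in $\tau>0$. By \eqref{eq:V}, this forces $\rho_j/r_j\to0$ and $\rho_j/r_j'\to\infty$. A subsequence of $(f_{j,\rho_j})$ therefore converges to a conformal curve $G$ satisfying $G(0)=0$, $S_G(0,1)=1$, and $|G|\le|x|^\alpha$ in $\R^n$. By Lemma \ref{lemma:growth}, $\alpha\in\Sigma$, a contradiction.
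\end{proof}

\section{Dimensions two and three}\label{sec:low}

For $n=3$, we use the description of flat minimal surfaces due to Kenmotsu \cite{Kenmotsu} and Bryant \cite{Bryant}: \emph{each isometric minimal immersion $\phi\colon\R^2\to\bS^{m-1}$ has the form
\[
\phi(y)=L\big(c_1e^{i\ip{\xi_1}{y}},\ldots,c_le^{i\ip{\xi_l}{y}}\big),
\]
where $L\colon\C^l\to\R^m$ is a real linear isometry, $c_j>0$, $\sum_j c_j^2=1$, and the $2l$ vectors $\pm\xi_j$ are distinct and have length $\sqrt2$.}

\begin{proposition}\label{prop:three}
If $\omega\in\Lambda^3\R^m$ is a calibration and there is an $\omega$-exponential, then $\omega$ contains the special Lagrangian.
\end{proposition}

\begin{proof}
Let $E=e^t\phi$ be an $\omega$-exponential and write $\phi$ as above. We take the mean value over $\R^2$ of the identity $\omega(\phi,\partial_1\phi,\partial_2\phi)=1$. Only triples of vectors $\pm\xi_j$ with sum zero contribute. The vectors of such a triple meet at angles $2\pi/3$. They involve a set $I$ of three different indices, and each of these indices determines $I$. The contributing sets $I$ are thus pairwise disjoint.

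The contribution of $I$ is $\prod_{j\in I}(\sqrt3c_j)$ times the corresponding mean for the map with coefficients $1/\sqrt3$ on $I$ and zero elsewhere. For this map the three arguments of $\omega$ are orthonormal, so that mean is at most one. Hence
\[
1\le\sum_I3^{3/2}\prod_{j\in I}c_j\le\sum_I\Big(\sum_{j\in I}c_j^2\Big)^{3/2}\le1.
\]
Equality forces $l=3$ and $c_j=1/\sqrt3$. After conjugating some coordinates and composing $L$ with a unimodular scalar, we have $E=L\circ E_0$ in the notation of Section \ref{sec:SL}.

Let $\bar\omega$ be the average of $L^*\omega$ over the maximal torus $T(\R^2)$ of $\SU(3)$. The invariant real $3$-forms are $\Re(c\,dz_1\wedge dz_2\wedge dz_3)$, $c\in\C$. Since $\bar\omega(U_0)=1$ and $\norm{\bar\omega}\le1$, we have $\bar\omega=\omega_\SL$. For $U\in\SU(3)$, the continuous function $y\mapsto\omega(LT(y)U)$ is therefore at most one and has mean one. Hence $\omega(LU)=1$.
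\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
For $n=3$, combine Theorems \ref{thm:SL} and \ref{thm:criterion} with Proposition \ref{prop:three}.

Let $n=2$. Adding a coordinate if $m$ is odd, we write $f=(f_1,f_2,\ldots)$ with complex components. The distortion inequality implies
\begin{equation}\label{eq:plane}
\sum_j\big(|\partial f_j|^2+|\bar\partial f_j|^2\big)\le\norm{Df}^2\le K\sum_j\lambda_j\big(|\partial f_j|^2-|\bar\partial f_j|^2\big).
\end{equation}
If $K\lambda_2\le1$, this gives
\[
(K+1)|\bar\partial f_1|^2+\sum_{j\ge2}|\bar\partial f_j|^2\le(K-1)|\partial f_1|^2.
\]
So $f_1$ is quasiregular, and if $f_1$ is constant, the other components are holomorphic. A non-constant $f$ thus has a non-constant quasiregular component. Hence $K(\omega)\ge1/\lambda_2$.

Let now $K\lambda_2>1$. The standard symplectic form $\omega_0$ of $\C^2$ is isometric to $\omega_\SL$. By Theorem \ref{thm:SL}, for each $\varepsilon>0$ there is a non-discrete and non-constant $(1+\varepsilon)$-quasiregular $\omega_0$-curve $f\colon\C\to\C^2$. By \eqref{eq:plane} for $\omega_0$, it satisfies $|\bar\partial f|^2\le\varepsilon\norm{Df}^2$. Therefore
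\[
\star f^*\omega=\lambda_2(\star f^*\omega_0)+(1-\lambda_2)J_{f_1}\ge\Big(\frac{\lambda_2}{1+\varepsilon}-\varepsilon\Big)\norm{Df}^2,
\]
and $f$ is a $K$-quasiregular $\omega$-curve for small $\varepsilon$. Thus $K(\omega)=1/\lambda_2$. Finally, $\omega$ contains the special Lagrangian if $\lambda_2=1$, and the converse follows from Theorem \ref{thm:SL}.
\end{proof}

\section{Exponentials in low codimension}\label{sec:codim}

The following proposition is the remaining ingredient of Theorem \ref{thm:codim}.

\begin{proposition}\label{prop:codim}
If $n\ge4$ and $m<2n$, then no calibration $\omega\in\Lambda^n\R^m$ has an $\omega$-exponential.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:codim} assuming Proposition \ref{prop:codim}]
Let $m<2n$. No calibration in $\Lambda^n\R^m$ contains the special Lagrangian. Thus each has threshold larger than one, by Theorem \ref{thm:low} for $n\le3$, and by Theorem \ref{thm:criterion} and Proposition \ref{prop:codim} for $n\ge4$. The set of calibrations is compact and $1/K(\omega)$ is continuous on it. So there is $K_0(n)>1$ smaller than all these thresholds for all $m<2n$, and Lemma \ref{lemma:local}(1) applies. For $m\ge2n$, apply Theorem \ref{thm:SL} to the pullback of $\omega_\SL$ under the projection $\R^m\to\C^n$.
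\end{proof}

We need two lemmas. The first is a counterpart, with one more normal direction, of Cartan's theorem on flat bilinear forms. Its proof begins with Moore's regular element argument \cite{Moore}, and we claim no novelty for it.

\begin{lemma}\label{lemma:flat}
Let $V$ be a real vector space of dimension $k$, $W$ a Euclidean space of dimension $k+1$, and $\beta\colon V\times V\to W$ a symmetric bilinear map. Suppose that $\ip{\beta(X,Y)}{\beta(Z,U)}$ is symmetric in all four arguments and that $\beta(Z,Z)\ne0$ for $Z\ne0$. Then there are an orthonormal basis $(\nu_a)$ of $W$ and linear forms $\ell_a$ for which $\beta(Y,Z)=\sum_a\ell_a(Y)\ell_a(Z)\nu_a$.
\end{lemma}

\begin{proof}
Choose $X$ for which $\beta(X,\cdot)$ has maximal rank, and suppose that $\beta(X,Z)=0$. Then $\beta(Z,Z)\in\beta(X,V)$, since otherwise $\beta(X+\varepsilon Z,\cdot)$ has larger rank for small $\varepsilon\neq0$. On the other hand, $\beta(Z,Z)\perp\beta(X,V)$ by the symmetry. Thus $Z=0$.

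We may therefore identify $V$ with a hyperplane of $W$ through $\beta(X,\cdot)$. With $\nu$ a unit normal of $V$, write
\[
\beta(Y,Z)=P_YZ+\ip{hY}{Z}\nu.
\]
Here $h$ is a symmetric endomorphism of $V$, $hX=0$, and $P_YX=Y$. By hypothesis, $\ip{P_YZ}{U}$ is totally symmetric, and
\begin{equation}\label{eq:comm}
[P_Y,P_Z]=hZ(hY)^\top-hY(hZ)^\top.
\end{equation}
If $h$ has rank at most one, the symmetric operators $P_Y$ commute. Diagonalizing them simultaneously in $P_YZ=P_YP_ZX$, and absorbing constants into the forms $\ell_a$ and signs into the vectors $\nu_a$, gives the claim.

Suppose that $h$ has rank $\rho\ge2$. Let $B(Y,Z)=P_YhZ-P_ZhY$. For $v\in V$, consider the $2$-form $B^v=\ip{B}{v}$ and the $1$-form $h^v=\ip{h\,\cdot}{v}$. We insert \eqref{eq:comm} into the Jacobi identity for $P_Y,P_Z,P_U$ and evaluate the resulting symmetric operator as a quadratic form at $v$. This gives $B^v\wedge h^v=0$. Let $(e_i)$ be an orthonormal eigenbasis of $h$, with the non-zero eigenvalues first, and let $(\theta^i)$ be the dual basis. By polarization,
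\[
B^i\wedge h^j+B^j\wedge h^i=0.
\]
For $i,j\le\rho$, we obtain $B^i=\mu_i\wedge h^i$ and $(\mu_i-\mu_j)\wedge\theta^i\wedge\theta^j=0$. So $\mu(e_l)=\mu_i(e_l)$, for $i\le\rho$ and $i\ne l$, defines a linear form $\mu$, and $B^i=\mu\wedge h^i$ for $i\le\rho$. For $j>\rho$, we obtain $B^j\wedge\theta^1=B^j\wedge\theta^2=0$, so $B^j=c_j\theta^1\wedge\theta^2$. The total symmetry of $\ip{P_YZ}{U}$ gives $\sum_jB^j\wedge\theta^j=0$, and hence $c_j=0$.

Thus $B(Y,Z)=\mu(Y)hZ-\mu(Z)hY$. Together with \eqref{eq:comm}, this says that the symmetric operators
\[
\hat P_Y=\begin{pmatrix}P_Y&hY\\(hY)^\top&\mu(Y)\end{pmatrix}
\]
on $W$ commute. Since $\beta(Y,Z)=\hat P_Y\hat P_ZX$, we conclude as before.
\end{proof}

The second lemma is the only place in this section where the calibration condition is used beyond minimality. For a related result on flat normal bundles, see Ogden \cite{Ogden}.

\begin{lemma}\label{lemma:singular}
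Let $A$ be the second fundamental form of an $\omega$-calibrated submanifold of $\R^m$ and let $Y$ be a tangent vector. Then the singular values $s_1\ge\cdots\ge s_n$ of $A(Y,\cdot)$ satisfy $s_1\le s_2+\cdots+s_n$.
\end{lemma}

\begin{proof}
We may assume that $s_1>0$. Choose a positively oriented orthonormal tangent frame with $|A(Y,e_i)|=s_i$, and write $A(Y,e_1)=s_1\nu$. Extend the vectors $e_i$ and $\nu$ by tangential and normal parallel transport along a curve in the direction $Y$. Differentiating the first cousin identity $\omega(\nu,e_2,\ldots,e_n)=0$ gives
\[
s_1=\sum_{j\ge2}\omega(\nu,e_2,\ldots,A(Y,e_j),\ldots,e_n)\le\sum_{j\ge2}s_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:codim}]
Suppose that $e^t\phi(y)$ is an $\omega$-exponential. By adding coordinates, we may assume that $m=2k+1$. We identify vectors and covectors of $\R^k$.

\emph{Step 1: the Hessian at a point.} Since $\phi$ is isometric, $\beta=D^2\phi$ takes values in the $n$-dimensional space $W=(D\phi\,\R^k)^\perp$. We have $\phi\in W$ and $\ip{\beta(Y,Z)}{\phi}=-\ip YZ$. By the Gauss equation, Lemma \ref{lemma:flat} applies, and
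\[
\beta(Y,Z)=-\sum_{a=1}^n\ell_a(Y)\ell_a(Z)\nu_a.
\]
Let $c_a=\ip{\phi}{\nu_a}$, so that $\sum_ac_a^2=1$. Since $\Delta\phi=-k\phi$, we have $|\ell_a|^2=kc_a$. The vectors $\eta_a=\sqrt{c_a}\,\ell_a$ satisfy $\sum_a\eta_a\otimes\eta_a=I$. Their Gram matrix is therefore $\delta_{ab}-w_aw_b$ for a unit vector $w\in\R^n$, and
\[
\sum_aw_a\eta_a=0,\qquad w_a^2=1-kc_a^2.
\]

At $t=0$, the second fundamental form of the cone satisfies $A(\partial_t,\cdot)=0$ and
\[
A(Y,Z)=-\sum_a\ell_a(Y)\ell_a(Z)\bar\nu_a,\qquad\bar\nu_a=\nu_a-c_a\phi.
\]
By the Gauss equation, $\sum_i|A(Y,e_i)|^2=(k-1)|Y|^2$. Given $a\ne b$, choose $Y\ne0$ orthogonal to the other $k-1$ vectors $\ell_c$. Then $A(Y,\cdot)$ is non-zero and has rank at most two. By Lemma \ref{lemma:singular}, it has two equal non-zero singular values. In particular, $c_a,c_b>0$ and $\eta_a(Y)\eta_b(Y)\ne0$.

Since $w_a\eta_a(Y)+w_b\eta_b(Y)=0$ and the pair $a,b$ is arbitrary, no $w_a$ vanishes. Changing the signs of some $\ell_a$, we may assume that all $w_a$ are positive. Normalize $Y$ by $\eta_a(Y)=w_b$ and $\eta_b(Y)=-w_a$. Then
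\[
A(Y,\cdot)=u_a\otimes\bar\nu_a+u_b\otimes\bar\nu_b,\qquad|u_a|^2=kw_b^2,\quad|u_b|^2=kw_a^2.
\]
Equality of the singular values means that the product of the Gram matrices of $(u_a,u_b)$ and $(\bar\nu_a,\bar\nu_b)$ is a multiple of the identity. Comparing its diagonal entries gives $|u_a||\bar\nu_a|=|u_b||\bar\nu_b|$, that is,
\[
(1-kc_b^2)(1-c_a^2)=(1-kc_a^2)(1-c_b^2).
\]
Hence $c_a=c_b$. We conclude that $c_a=w_a=n^{-1/2}$ for all $a$, and that
\begin{equation}\label{eq:model}
\beta(Y,Z)=-\sqrt n\sum_a\eta_a(Y)\eta_a(Z)\nu_a,\quad\ip{\eta_a}{\eta_b}=\delta_{ab}-\tfrac1n,\quad\sum_a\eta_a=0.
\end{equation}

\emph{Step 2: the Codazzi equations.} By \eqref{eq:model}, in a local orthonormal frame of $W$ the smooth map $\beta$ takes values in a single orbit of the compact group $\mathrm O(k)\times\mathrm O(n)$. Thus we may choose $\eta_a$ and $\nu_a$ smooth in a ball of $\R^k$. The $1$-forms
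\[
\Theta_{ba}(X)=\ip{\partial_X\eta_b}{\eta_a},\qquad\Xi_{ba}(X)=\ip{\partial_X\nu_a}{\nu_b}
\]
are skew in $a$ and $b$. For a constant vector $Z$, the $\R^m$-valued $1$-form $d(\partial_Z\phi)=-\sqrt n\sum_a\eta_a(Z)\eta_a\nu_a$ is closed. The $\nu_b$-component of its exterior derivative gives
\[
\sum_a\eta_a(Z)\big(\Theta_{ba}\wedge\eta_b+\Xi_{ba}\wedge\eta_a+\delta_{ab}\,d\eta_b\big)=0.
\]
The coefficients $\eta_a(Z)$ range over all $n$-tuples with sum zero. So the expression in parentheses does not depend on $a$, that is,
\begin{equation}\label{eq:codazzi}
\Theta_{ba}\wedge\eta_b+\Xi_{ba}\wedge\eta_a=d\eta_b\qquad(a\ne b).
\end{equation}
Taking the exterior product with $\eta_a$ and with $\eta_b$, we obtain
\begin{equation}\label{eq:wedge}
d\eta_b\wedge\eta_a=\Theta_{ba}\wedge\eta_b\wedge\eta_a,\qquad d\eta_b\wedge\eta_b=\Xi_{ba}\wedge\eta_a\wedge\eta_b\qquad(a\neq b).
\end{equation}
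Both right hand sides are symmetric in $a$ and $b$.

\emph{Step 3: the vectors $\eta_a$ are constant.} Let first $k\ge4$, and let $(\theta^i)$ be an orthonormal coframe of constant linear combinations of the forms $\eta_a$. By \eqref{eq:wedge}, $d\theta^j\wedge\theta^i=d\theta^i\wedge\theta^j$. Contracting with the dual vector $e_i$ and summing over $i$ gives $(k-3)\,d\theta^j=\gamma\wedge\theta^j$, where $\gamma=\sum_i\iota_{e_i}d\theta^i$. Substituting back gives $\gamma\wedge\theta^i\wedge\theta^j=0$ for all $i,j$, so $\gamma=0$. The coframe is thus closed, and a closed orthonormal coframe is parallel.

Let now $k=3$. Since the Gram matrix of $(\eta_a)$ is constant, $\partial_X\eta_a=\mu X\times\eta_a$ for a matrix field $\mu$. Then $\operatorname{curl}\eta_a=\mu\eta_a-(\tr\mu)\eta_a$. With $z=\eta_b\times\eta_a$, the first identity in \eqref{eq:wedge} reads
\[
\ip{\mu\eta_b}{\eta_a}+\tfrac14\tr\mu=\ip{\mu z}{z}\qquad(a\ne b).
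\]
Hence $\mu$ is symmetric. Since $|z|^2=1/2$, the identity matrix satisfies this equation, and so does the trace-free part $\mu_0$ of $\mu$. By the second identity in \eqref{eq:wedge}, the numbers $\ip{\mu_0\eta_b}{\eta_b}$ are all equal. Their sum is $\tr\mu_0=0$, so they vanish. Computing the trace in the orthonormal basis $\eta_a+\eta_b$, $(\eta_a-\eta_b)/\sqrt2$, $\sqrt2z$, we get $0=3\ip{\mu_0\eta_a}{\eta_b}$. So $\mu_0=0$ and $\mu$ is a scalar function. The equality $\partial_1\partial_2\eta_a=\partial_2\partial_1\eta_a$ now reads
\[
(\partial_1\mu\,e_2-\partial_2\mu\,e_1-\mu^2e_3)\times\eta_a=0\qquad\text{for all }a,
\]
and thus $\mu=0$.

\emph{Step 4: conclusion.} By Step 3 and \eqref{eq:codazzi}, $\Xi_{ba}\wedge\eta_a=0$. By skewness, also $\Xi_{ba}\wedge\eta_b=0$, so $\Xi=0$. Since the vectors $\nu_b$ span $W$, the derivatives of $\nu_a$ are tangent to $\phi$. By \eqref{eq:model}, $d\nu_a=\sqrt n\,\eta_a\,\partial_{\eta_a}\phi$. Taking the exterior derivative and using \eqref{eq:model} again, we obtain
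\[
0=-n\sum_b\ip{\eta_a}{\eta_b}\,(\eta_b\wedge\eta_a)\,\nu_b=\sum_{b\ne a}(\eta_b\wedge\eta_a)\,\nu_b.
\]
This is impossible, since $\eta_a$ and $\eta_b$ are linearly independent for $a\neq b$.
\end{proof}

\end{document}
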